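\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ulim}{\mathrm{u}\mbox{-}\!\varinjlim}
\newcommand{\glim}{\mathrm{g}\mbox{-}\!\varinjlim}
\newcommand{\osum}{\textstyle\sum^{\prec}}
\newcommand{\oprod}{\textstyle\prod^{\prec}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}

\title[Arbitrary uniform direct limits]{The topological structure of arbitrary direct limits of uniform spaces and topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

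\begin{abstract}
Banakh and Repov\v s described the topology of the direct limit of a tower $X_0\subset X_1\subset\cdots$ of uniform spaces by sums $U_0+U_1+\cdots$ of entourages. We remove both hypotheses of their theorem: the bonding maps need not be embeddings, and the index set may be any directed set. The summands then have to be arranged like the rational numbers. For every directed set we determine exactly which order types can be used; once either hypothesis is dropped, no scattered order type suffices. The same dichotomy holds for direct limits of topological groups, already for one closed tower of Polish groups. This gives a negative answer to the question of Banakh and Repov\v s whether the group and uniform direct limits of a tower always agree. We also show that the direct limit of a closed tower of Polish groups can be indiscrete.
\end{abstract}
\maketitle

\section{Introduction}

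Banakh and Repov\v s \cite{BR1} found an explicit base for the topology of the direct limit of a tower of uniform spaces, and used it in their topological characterization of LF-spaces \cite{BR3}. Their theorem assumes that the system is a sequence and that each space is a uniform subspace of the next one. In this paper we remove both assumptions and determine exactly how the formula has to change.

Uniform spaces and topological groups are not assumed to be Hausdorff. The uniformity of a space $X$ is denoted by $\U_X$. Let $(X_i)_{i\in I}$ be a {\em direct system} of uniform spaces, so that $I$ is a directed partially ordered set and the bonding maps $X_i\to X_j$, $i\le j$, are uniformly continuous. Let $X$ be its direct limit in the category of sets, with canonical maps $f_i:X_i\to X$. The {\em uniform direct limit} $\ulim X_i$ is the set $X$ with the largest uniformity for which all $f_i$ are uniformly continuous. The system is {\em strict} if its bonding maps are uniform embeddings. A system indexed by $\w$ is a {\em direct sequence}, and a strict direct sequence is a {\em tower}.

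For $U\in\U_{X_i}$ put $\bar U=\Delta_X\cup(f_i\times f_i)(U)$, where $\Delta_X$ is the diagonal. We call $W\subset X^2$ a {\em pre-entourage} if $W\supset\bigcup_{i\in I}\bar U_i$ for some entourages $U_i\in\U_{X_i}$. The pre-entourages form a filter $\F$, and the uniformity of $\ulim X_i$ is the largest uniformity contained in $\F$. For $U,V\subset X^2$ and $x\in X$ let
$$U+V=\{(x,z):\exists y\ \ (x,y)\in U,\ (y,z)\in V\},\qquad B(x;U)=\{y:(x,y)\in U\}.$$
Thus the summands in $B(x;U+V)$ are read from the center outwards.

The main theorem of \cite{BR1} says that for a tower the balls
$$\textstyle B\big(x;\bigcup_{n\in\w}(\bar U_0+\dots+\bar U_n)\big),\qquad U_n\in\U_{X_n},$$
form a neighborhood base at $x$ in $\ulim X_n$. We keep the summands and change their order. For a linear order $\prec$ on $\w$ and sets $W_n\subset X^2$ define
$$\osum W_n=\bigcup\{W_{n_1}+\dots+W_{n_k}:k\ge1,\ n_1\prec\dots\prec n_k\}.$$
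The symbols $<$ and $\le$ keep their usual meaning on $\w$. Recall that a linear order is {\em scattered} if it contains no copy of the ordered set $\IQ$.

\begin{theorem}\label{base}
Let $\prec$ be a linear order on $\w$ that is not scattered.
\begin{enumerate}
\item For every direct sequence $(X_n)_{n\in\w}$ the sums $\osum\bar U_n$, where $U_n\in\U_{X_n}$, form a base of the uniformity of $\ulim X_n$.
\item For every direct system $(X_i)_{i\in I}$ the sums $\osum W_n$, where $W_n\in\F$, form a base of the uniformity of $\ulim X_i$.
\end{enumerate}
In both cases the corresponding balls around a point form a neighborhood base at that point.
\end{theorem}

The idea of allowing small steps in an arbitrary order is classical. It appears in Marxen's work on quotient uniformities \cite{Ma} (see also \cite{Me}) and in the Roelcke--Dierolf description of group topologies by symmetric products \cite{RD}. Theorem~\ref{base} is a statement of this kind, and its proof is short. The real question is whether a simpler order would do, as it does for towers. Our main theorem answers this question completely.

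\begin{definition}\label{describes}
A linear order $\prec$ on $\w$ {\em describes the uniformity} of $\ulim X_i$ if the sums $\osum W_n$, $W_n\in\F$, form a base of this uniformity. It {\em describes the topology} of $\ulim X_i$ if for each $x\in X$ the balls $B(x;\osum W_n)$, $W_n\in\F$, form a neighborhood base at $x$.
\end{definition}

\begin{theorem}\label{main}
Let $I$ be a directed set without a greatest element, and let $\prec$ be a linear order on $\w$.
\begin{enumerate}
\item Let $I$ have countable cofinality. Then $\prec$ describes the topology of the limit of every strict system over $I$ if and only if $(\w,\prec)$ contains a copy of $\w$. It describes the uniformity of every such limit if and only if $(\w,\prec)$ contains a copy of $\IZ$.
\item Let $I$ have uncountable cofinality. Then $\prec$ describes the topology of the limit of every strict system over $I$ if and only if $(\w,\prec)$ contains a copy of $\IQ$.
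\item For any cofinality, $\prec$ describes the topology of the limit of every direct system over $I$ if and only if $(\w,\prec)$ contains a copy of $\IQ$.
\end{enumerate}
In \textup{(2)} and \textup{(3)} the topology can be replaced by the uniformity. Each ``only if'' is witnessed by a single system of Hausdorff spaces, independent of $\prec$. For $I=\w$ the theorem also holds with the sums $\osum\bar U_n$ in Definition~\ref{describes}.
\end{theorem}

The ``if'' parts of (1) are essentially the results of \cite{BR1}. Nothing is gained by using uncountably many summands: in $\IR$ infinitely many of them would contain a common entourage, so their sum would be $\IR^2$.

Part (2) rests on the next theorem. Its proof dualizes a version of Henkin's surjective inverse system with empty limit \cite{He}; see also \cite{Be}.

\begin{theorem}\label{cubes}
Every directed set of uncountable cofinality indexes a strict system of Cantor cubes whose uniform direct limit is indiscrete.
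\end{theorem}

Non-strict systems arise even if one is interested only in towers of groups. Let $(G_i)_{i\in I}$ be a direct system of topological groups and continuous homomorphisms, with limit group $G$ and canonical maps $f_i:G_i\to G$. By $\glim G_i$ we denote $G$ with the strongest group topology for which all $f_i$ are continuous. A tower of groups is {\em closed} if each $G_n$ is a closed topological subgroup of $G_{n+1}$.

The problem of describing $\glim G_n$ is raised in \cite[Remark 5.2]{BR1}. Tatsuuma, Shimomura and Hirai \cite{TSH} showed that under their Passing Through Assumption the {\em bamboo-shoot sets}
$$\textstyle\bigcup_{n\in\w}U_n\cdots U_1U_0U_0U_1\cdots U_n$$
form a neighborhood base at the identity $e$; here $U_n$ is a neighborhood of $e$ in $G_n$. The same was proved for balanced and bi-balanced towers in \cite{BR2}, and under a condition (GC) in \cite{Ga}. We show that some such hypothesis is necessary, and that this remains so for any scattered arrangement of the factors.

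For $N\subset G$ put $N^{\mathsf L}=\{(x,y)\in G^2:x^{-1}y\in N\}$. Let $\LL_i$ be the uniformity on the whole group $G$ generated by the sets $f_i(U)^{\mathsf L}$, where $U$ is a neighborhood of $e$ in $G_i$. With the identity bonding maps, the spaces $(G,\LL_i)$ form a direct system, which is usually not strict. Let $\oprod U_n$ be the union of the products $U_{n_1}\cdots U_{n_k}$ with $n_1\prec\dots\prec n_k$.

\begin{theorem}\label{groups}
\begin{enumerate}
\item For every direct system of topological groups, $\ulim(G,\LL_i)$ is the group $\glim G_i$ with its left uniformity.
\item If $\prec$ is not scattered, then for every direct sequence of topological groups the sets $\oprod f_n(U_n)$, where $U_n$ is a neighborhood of $e$ in $G_n$, form a neighborhood base at $e$ in $\glim G_n$.
\item There are a closed tower $(G_n)_{n\in\w}$ of Polish groups and open subgroups $U_n\subset G_n$ such that $\oprod U_n$ is a neighborhood of $e$ in $\glim G_n$ only if $\prec$ is not scattered.
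\end{enumerate}
\end{theorem}

Theorems~\ref{base}, \ref{cubes}, \ref{main} and \ref{groups} are proved in Sections~\ref{pbase}--\ref{pgroups}, in this order. In Section~\ref{compare} we answer questions from \cite{BR1} and \cite{Ga} on towers of groups, and we construct closed towers of Polish groups with indiscrete limit.

\section{Proof of Theorem~\ref{base}}\label{pbase}

Every entourage contains a set $\{d<1\}$, where $d$ is a uniform pseudometric \cite[8.1.11]{En}. A pseudometric on $\ulim X_i$ is uniform if and only if its pullback to each $X_i$ is uniform. We use these facts without further mention.

\begin{lemma}\label{small}
For any linear order $\prec$ on $\w$, every entourage $U$ of $\ulim X_i$ contains a sum $\osum W_n$ with all $W_n\in\F$.
\end{lemma}

\begin{proof}
Take a uniform pseudometric $d$ with $\{d<1\}\subset U$ and put $W_n=\{d<2^{-n-1}\}$.
\end{proof}

Hence $\prec$ describes the uniformity exactly when all sums $\osum W_n$ are entourages. It describes the topology exactly when all their balls are neighborhoods of their centers.

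\begin{lemma}\label{filters}
Let $\F_0\supset\F_1\supset\cdots$ be filters on $X^2$ that consist of reflexive relations and are closed under inversion. If $\prec$ is not scattered, then the sums $\osum W_n$, $W_n\in\F_n$, form a base of a uniformity contained in $\bigcap_n\F_n$.
\end{lemma}

\begin{proof}
The sums form a filter base. Each of them belongs to every $\F_m$, because it contains $W_m$. So it suffices to find, for a given sum $W=\osum W_n$, a sum $V$ with $V^{-1}+V\subset W$.

Fix a copy $D$ of $\IQ$ in $(\w,\prec)$ and a point $c\in D$. Every nonempty open interval of $D$ is infinite, so it contains arbitrarily large natural numbers. Hence we can recursively choose $\alpha(n),\beta(n)\in D$ such that
\begin{itemize}
\item $\alpha(n)\ge n$, \ $\beta(n)\ge n$, \ and \ $\alpha(n)\prec c\prec\beta(n)$;
\item $n\prec m$ implies $\alpha(m)\prec\alpha(n)$ and $\beta(n)\prec\beta(m)$.
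\end{itemize}
Then $V_n=W_{\alpha(n)}^{-1}\cap W_{\beta(n)}$ belongs to $\F_n$. For $n_1\prec\dots\prec n_k$ and $m_1\prec\dots\prec m_l$ the set
$$(V_{n_1}+\dots+V_{n_k})^{-1}+V_{m_1}+\dots+V_{m_l}$$
is contained in
$$W_{\alpha(n_k)}+\dots+W_{\alpha(n_1)}+W_{\beta(m_1)}+\dots+W_{\beta(m_l)},$$
where the indices are $\prec$-increasing. Thus $V=\osum V_n$ is as required.
\end{proof}

To prove Theorem~\ref{base}(2), apply Lemma~\ref{filters} with $\F_n=\F$ for all $n$. To prove (1), let $\F_n$ be the filter generated by the sets $\bar U$, $U\in\U_{X_n}$. These filters decrease because the bonding maps are uniformly continuous, and their intersection is $\F$. In both cases the sums generate a uniformity contained in $\F$, so they are entourages of the limit. By Lemma~\ref{small} they form a base. \qed

\section{Proof of Theorem~\ref{cubes}}\label{pcubes}

Let $I$ be a directed set of uncountable cofinality. For $i\in I$ let $P_i$ be the set of nonempty finite sequences in $I$ whose last term, and no other term, is $\ge i$. If a finite sequence $p$ has a term $\ge i$, let $p|i$ be its unique initial segment that belongs to $P_i$.

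The maps $P_j\to P_i$, $p\mapsto p|i$, for $i\le j$, form an inverse system. They are surjective: if $p\in P_i$, then either $p$ or $p^\frown j$ belongs to $P_j$, and this sequence is mapped to $p$.

Let $Y_i=\{0,1\}^{P_i}$. Its uniformity has a base of equivalence relations
$$R_F=\{(y,y'):y\mbox{ and }y'\mbox{ agree on }F\},$$
where $F\subset P_i$ is finite and nonempty. For $i\le j$ send $y\in Y_i$ to the function $p\mapsto y(p|i)$ on $P_j$. This map is injective, and the preimage of $R_F$ under it is $R_{F|i}$, where $F|i=\{p|i:p\in F\}$. So $(Y_i)_{i\in I}$ is a strict system.

Let $d$ be a uniform pseudometric on $\ulim Y_i$, let $y,y'\in Y_{i_0}$, and let $\e>0$. It suffices to show that $d(y,y')<2\e$. For each $i\ge i_0$ choose a finite nonempty $F_i\subset P_i$ with $d<\e$ on $R_{F_i}$. Call two sequences {\em comparable} if one is an initial segment of the other, equality being allowed.

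\begin{lemma}\label{incomparable}
There are $i,j\ge i_0$ such that no member of $F_i$ is comparable with a member of $F_j$.
\end{lemma}

\begin{proof}
Let $A_m$ be the set of $i\ge i_0$ such that the lengths of the members of $F_i$ add up to at most $m$. If every $A_m$ had an upper bound, these bounds would form a countable cofinal subset of $I$. So some $A_m$ has no upper bound.

Since finite sets are bounded, we can successively choose $i_1,\dots,i_{m+2}\in A_m$ so that, for $s<t$, no term of a member of $F_{i_s}$ is $\ge i_t$. Every member of $F_{i_t}$ has a term $\ge i_t$, so it is not an initial segment of a member of $F_{i_s}$. In particular, the sets $F_{i_s}$ are pairwise disjoint.

Put $j=i_{m+2}$. The members of $F_j$ have at most $m$ nonempty initial segments altogether. Hence one of the disjoint sets $F_{i_1},\dots,F_{i_{m+1}}$ contains none of these segments. Take this set as $F_i$.
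\end{proof}

Fix such $i$ and $j$. If a finite sequence $p$ has a term that is $\ge i$ or $\ge j$, let $\hat p$ be its initial segment ending at the first such term. Note that $\hat p|i_0=p|i_0$.

If $p\in F_i$ and $p'\in F_j$, then $\hat p\ne\hat p'$. Otherwise this common segment would equal $p$ or $p'$, according as its last term is $\ge i$ or $\ge j$, and $p,p'$ would be comparable. So there is a $\{0,1\}$-valued function $g$ on the finite sequences such that
$$g(\hat p)=y(p|i_0)\ \mbox{ for }p\in F_i,\qquad g(\hat p)=y'(p|i_0)\ \mbox{ for }p\in F_j.$$
The formula $p\mapsto g(\hat p)$ defines a point of $Y_i$ and a point of $Y_j$. They have the same image in $Y_k$ for $k\ge i,j$, because $\widehat{p|i}=\hat p=\widehat{p|j}$ for $p\in P_k$. So they represent one point $z$ of the limit. In $Y_i$ it agrees with $y$ on $F_i$, and in $Y_j$ it agrees with $y'$ on $F_j$. Therefore $d(y,y')\le d(y,z)+d(z,y')<2\e$. \qed

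\section{Proof of Theorem~\ref{main}}\label{pmain}

If $I$ has countable cofinality, we may assume that $I=\w$. Indeed, fix a cofinal sequence $i_0<i_1<\cdots$. A system over $I$ restricts to this sequence, and a direct sequence pulls back to $I$ along the monotone surjection $i\mapsto\min\{n:i\le i_n\}$. Both operations preserve the limit, the pre-entourages and strictness.

For $I=\w$, every sum $\osum W_n$ of pre-entourages contains a sum $\osum\bar U_n$. We prove the ``if'' parts for the latter sums and the ``only if'' parts for the former. This covers both versions of the theorem.

\subsection*{Sufficiency}
For (2) and (3) this is Theorem~\ref{base}. For (1) we use the following lemma. Part (b) is \cite[Theorem 1.1]{BR1}, and part (a) is implicit in \cite[Section 2]{BR1}; we recall the argument.

\begin{lemma}\label{valley}
Let $(X_n)$ be a tower and let $U_n\in\U_{X_n}$. Then in $\ulim X_n$
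\begin{enumerate}
\item[(a)] $\bigcup_n(\bar U_n+\dots+\bar U_0+\bar U_0+\dots+\bar U_n)$ is an entourage;
\item[(b)] $B\big(x;\bigcup_n(\bar U_0+\dots+\bar U_n)\big)$ is a neighborhood of $x$ for every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $|x|=\min\{n:x\in X_n\}$. By \cite[Lemma 2.3]{BR1}, a consequence of Isbell's extension theorem, there are uniform pseudometrics $d_n$ on $X_n$ such that $\{d_n<1\}\subset U_n$ and $d_n\le d_{n+1}$ on $X_n^2$. Give a chain $x_0,\dots,x_k$ the weight $\sum_jd_{n_j}(x_{j-1},x_j)$, where $n_j=\max\{|x_{j-1}|,|x_j|\}$. Let $d(x,y)$ be the infimum of the weights of chains from $x$ to $y$. Since $d\le d_n$ on $X_n^2$, the pseudometric $d$ is uniform.

If $d(x,y)<1$, take a chain from $x$ to $y$ of weight less than $1$ with $k$ minimal. No inner point satisfies $|x_j|\ge\max\{|x_{j-1}|,|x_{j+1}|\}$, since deleting it would not increase the weight. So $n_1,\dots,n_k$ consists of a strictly decreasing run of numbers $\le|x|$, followed by a strictly increasing run. As $(x_{j-1},x_j)\in U_{n_j}$, this proves (a).

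For (b) put $m=|x|$ and choose $V\in\U_{X_m}$ whose $(2m+2)$-fold sum lies in $U_m$. Repeat the argument with $V\cap X_n^2$ in place of $U_n$ for $n\le m$. The steps with $n_j\le m$ come first, and there are at most $2m+2$ of them, so they merge into one step in $U_m$.
\end{proof}

Suppose that $(\w,\prec)$ contains a copy $\cdots\prec p_1\prec p_0\prec q_0\prec q_1\prec\cdots$ of $\IZ$. Passing to subsequences, we may assume that $p_n,q_n\ge n$. Applying Lemma~\ref{valley}(a) to the entourages $U_{p_n}\cap U_{q_n}\cap X_n^2$, we see that $\osum\bar U_n$ is an entourage. If only the sequence $(q_n)$ is available, apply Lemma~\ref{valley}(b) to $U_{q_n}\cap X_n^2$.

\subsection*{Two lemmas on ordered sets}
Let $Q$ be one of the ordered sets $\w$, $\IZ$, $\IQ$, and fix a bijection $h:Q\to\w$. For $Q=\w$ take the identity. For $Q=\IZ$ take $h(q)=2q$ if $q\ge0$ and $h(q)=-2q-1$ if $q<0$. Put $\e_q=2^{-h(q)-1}$, so that every finite sum of the numbers $\e_q$ with distinct indices is less than $1$.

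\begin{lemma}\label{compact}
Let $b:Q\to\w$. Suppose that every finite $A\subset Q$ admits a nondecreasing map $\varphi:A\to(\w,\prec)$ such that
\begin{enumerate}
\item[(a)] $\varphi(q)\le b(q)$ for all $q\in A$;
\item[(b)] if $q\ne q'$ and $\varphi(q)=\varphi(q')$, then $h(q')\le b(q)$.
\end{enumerate}
Then $(\w,\prec)$ contains a copy of $Q$.
\end{lemma}

\begin{proof}
By the compactness of $\prod_{q\in Q}\{0,\dots,b(q)\}$, there is such a map $\varphi$ defined on all of $Q$. Its fibers are convex, and by (b) they are finite. If $Q=\IQ$, then $\varphi$ is injective. If $Q$ is $\w$ or $\IZ$, then $\varphi(Q)$ is obtained from $Q$ by collapsing finite intervals, so it is isomorphic to $Q$.
\end{proof}

A {\em labeled tree} is a graph-theoretic tree in which each edge carries a pair of natural numbers, its {\em height} and its {\em depth}. Two vertices are {\em $l$-close} if, for some $n\in\w$, all edges of the geodesic between them have height $\le n$ and depth $\ge n+l$.

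\begin{lemma}\label{trees}
Let $b:Q\to\w$ and $\ell(q)=(h(q),b(q))$. Suppose that for all $q_1<\dots<q_r$ in $Q$ there are vertices $x_0,\dots,x_k$ of a labeled tree and numbers $l_1\prec\dots\prec l_k$ such that
\begin{itemize}
\item the consecutive edges of the geodesic from $x_0$ to $x_k$ have the labels $\ell(q_1),\dots,\ell(q_r)$;
\item $x_{j-1}$ and $x_j$ are $l_j$-close for $1\le j\le k$.
\end{itemize}
Then $(\w,\prec)$ contains a copy of $Q$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be the edges of this geodesic. Let $j(s)$ be the least $j$ such that $e_s$ separates $x_j$ from $x_0$. Then $j(1)\le\dots\le j(r)$, and $e_s$ lies on the geodesic between $x_{j(s)-1}$ and $x_{j(s)}$.

Put $\varphi(q_s)=l_{j(s)}$. If $n$ witnesses that these two vertices are $l_{j(s)}$-close, then $b(q_s)\ge n+\varphi(q_s)\ge\varphi(q_s)$. If $\varphi(q_t)=\varphi(q_s)$, then $j(t)=j(s)$, and so $h(q_t)\le n\le b(q_s)$. Thus Lemma~\ref{compact} applies.
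\end{proof}

\subsection*{Necessity for countable cofinality}
Let $T$ be the labeled tree of all finite words in the alphabet $\w\times\w$. Its root is the empty word $\emptyset$, and the edge from $t$ to $t^\frown(a,b)$ has height $a$ and depth $b$. Let $E_{n,m}$ be the set of pairs of vertices whose geodesic has only edges of height $\le n$ and depth $\ge m$. This is an equivalence relation.

Let $T_n$ be the set $T$ with the uniformity generated by $\{E_{n,m}\}_{m\in\w}$. It is a countable metrizable space. Since $E_{n,m}\subset E_{n+1,m}$, the identity maps make $(T_n)$ a direct sequence. Let $S_n\subset T_n$ be the subspace of words all of whose letters have height $\le n$. The relations $E_{n,m}$ and $E_{n+1,m}$ agree on the subtree $S_n$, so $(S_n)$ is a tower with union $T$.

For both systems, $W_l=\bigcup_nE_{n,n+l}$ is a pre-entourage. It consists of the $l$-close pairs. Put $W=\osum W_l$. We treat three cases.

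\smallskip
{\em The ball $B(\emptyset;W)$ is a neighborhood of $\emptyset$ in $\ulim T_n$.} Take $Q=\IQ$. Choose a uniform pseudometric $d$ such that $d(\emptyset,t)<1$ implies $(\emptyset,t)\in W$. For $q\in Q$ choose $b(q)$ with $d<\e_q$ on $E_{h(q),b(q)}$. If $q_1<\dots<q_r$, then the word $t=\ell(q_1)\dots\ell(q_r)$ satisfies $d(\emptyset,t)<1$. So $(\emptyset,t)\in W$, which is the hypothesis of Lemma~\ref{trees}. Hence $(\w,\prec)$ contains a copy of $\IQ$.

\smallskip
{\em The ball $B(\emptyset;W)$ is a neighborhood of $\emptyset$ in $\ulim S_n$.} Take $Q=\w$ and argue in the same way, now choosing $b(q)$ with $d<\e_q$ on $E_{h(q),b(q)}\cap S_{h(q)}^2$. The heights increase along the word $t$, so the $s$-th edge of the geodesic from $\emptyset$ to $t$ lies in $S_{h(q_s)}$. Again $d(\emptyset,t)<1$. Hence $(\w,\prec)$ contains a copy of $\w$.

\smallskip
{\em The set $W$ is an entourage of $\ulim S_n$.} Take $Q=\IZ$, a uniform pseudometric $d$ with $\{d<1\}\subset W$, and $b$ as in the previous case. Given $q_1<\dots<q_s<0\le q_{s+1}<\dots<q_r$, consider the words
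$$t=\ell(q_s)\ell(q_{s-1})\dots\ell(q_1),\qquad t'=\ell(q_{s+1})\dots\ell(q_r),$$
one of which may be empty. The heights increase along each of them, so $d(t,t')<1$. The two words have no common letter, so the geodesic from $t$ to $t'$ passes through the root and has the labels $\ell(q_1),\dots,\ell(q_r)$. By Lemma~\ref{trees}, $(\w,\prec)$ contains a copy of $\IZ$.

\smallskip
This proves the ``only if'' parts of (1), and of (3) for countable cofinality.

\subsection*{Necessity for uncountable cofinality}
Let $(Y_i)_{i\in I}$ be the system from Section~\ref{pcubes}. Its bonding maps preserve the constant functions $\mathbf0$ and $\mathbf1$. Put $X_i=\w^{<\w}\times Y_i$.

Let $F\subset P_i$ be finite and nonempty, and let $m\in\w$. The $R_F$-classes $C_0$ of $\mathbf0$ and $C_1$ of $\mathbf1$ are distinct. Let $E_i(F,m)$ be the equivalence relation on $X_i$ whose classes are the sets
$$(\{t\}\times C_1)\cup\bigcup_{k\ge m}(\{t^\frown k\}\times C_0),\qquad t\in\w^{<\w},$$
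together with all remaining sets $\{t\}\times C$, where $C$ is an $R_F$-class.

These relations decrease as $F$ and $m$ grow, and their intersection is the diagonal. So they form a base of a Hausdorff uniformity on $X_i$. For $i\le j$ the preimage of $E_j(F,m)$ under the natural injection $X_i\to X_j$ is $E_i(F|i,m)$. Hence $(X_i)_{i\in I}$ is a strict system.

Let $W_l$ consist of the pairs of points of the limit whose first coordinates lie in a common set
$$\mathrm{St}_l(u)=\{u\}\cup\{u^\frown k:k\ge l\},\qquad u\in\w^{<\w}.$$
It contains every $E_i(F,l)$, so it is a pre-entourage. Put $o=(\emptyset,\mathbf0)$ and suppose that $B(o;\osum W_l)$ is a neighborhood of $o$. Choose a uniform pseudometric $d$ whose open unit ball around $o$ lies in this set.

For every $t$ the maps $Y_i\to X_i$, $y\mapsto(t,y)$, are uniformly continuous. Since $\ulim Y_i$ is indiscrete, $d((t,\mathbf0),(t,\mathbf1))=0$. Take $Q=\IQ$ and fix $i\in I$. For each $q\in Q$ there are $F$ and $b(q)$ with $d<\e_q$ on $E_i(F,b(q))$. Consequently,
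$$d\big((t,\mathbf0),(t^\frown b(q),\mathbf0)\big)<\e_q\qquad\mbox{for all }t\in\w^{<\w}.$$

Given $q_1<\dots<q_r$, put $u_s=(b(q_1),\dots,b(q_s))$. Then $d(o,(u_r,\mathbf0))<1$. Hence there are $l_1\prec\dots\prec l_k$ and $\emptyset=t_0,t_1,\dots,t_k=u_r$ such that $t_{j-1}$ and $t_j$ lie in a common set $\mathrm{St}_{l_j}(u)$ for each $j$.

Let $j(s)$ be the least $j$ such that $t_j$ extends $u_s$. A set $\mathrm{St}_l(u)$ can contain both an extension of $u_s$ and a non-extension only if that extension is $u_s$ itself and $u_s=u^\frown k$ with $k\ge l$. Therefore $t_{j(s)}=u_s$ and $l_{j(s)}\le b(q_s)$. In particular $j(1)<\dots<j(r)$. So the map $\varphi(q_s)=l_{j(s)}$ is strictly increasing and satisfies the conditions of Lemma~\ref{compact}. Hence $(\w,\prec)$ contains a copy of $\IQ$.

This proves (2) and the remaining case of (3). An order that describes the uniformity also describes the topology, so the proof of Theorem~\ref{main} is complete. \qed

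\section{Proof of Theorem~\ref{groups}}\label{pgroups}

(1) Let $\mathcal V$ be the uniformity of $\ulim(G,\LL_i)$. Every pre-entourage of this system contains one of the form $N^{\mathsf L}$ with $N=\bigcup_if_i(U_i)$. Also $M^{\mathsf L}+N^{\mathsf L}=(MN)^{\mathsf L}$. By Theorem~\ref{base}(2), the sets $N^{\mathsf L}$ with $N$ in the filter $\mathcal N=\{N\subset G:N^{\mathsf L}\in\mathcal V\}$ form a base of $\mathcal V$. Hence for every $N\in\mathcal N$ there is $M\in\mathcal N$ with $M^{-1}M\subset N$.

Conjugation by $g\in G$ is uniformly continuous on $(G,\LL_i)$ whenever $g\in f_i(G_i)$. These indices are cofinal, so conjugation is uniformly continuous on the limit. Thus $\mathcal N$ is invariant under conjugation. It is therefore the neighborhood filter of $e$ for a group topology whose left uniformity is $\mathcal V$.

A group topology on $G$ makes all $f_i$ continuous if and only if its left uniformity is contained in every $\LL_i$, that is, in $\mathcal V$. So the topology just found is that of $\glim G_i$.

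\smallskip
(2) This follows from (1) and Theorem~\ref{base}(1), since $\osum f_n(U_n)^{\mathsf L}=\big(\oprod f_n(U_n)\big)^{\mathsf L}$.

\smallskip
(3) For a word $w=(a_1,b_1)\dots(a_r,b_r)\in T$ let $\Gamma_w$ be the free group with basis $s_1,\dots,s_r$. Give $s_j$ the height $a_j$ and the depth $b_j$. Let $\Gamma_w(n,m)$ be the subgroup generated by the basis elements of height $\le n$ and depth $\ge m$. For fixed $w$ it is trivial when $m$ is large.

Let $G_n$ be the group of all $g\in\prod_{w\in T}\Gamma_w(n,0)$ such that, for every $m$, we have $g_w\in\Gamma_w(n,m)$ for all but finitely many $w$. Put
$$H_{n,m}=G_n\cap\prod_{w\in T}\Gamma_w(n,m).$$
For fixed $n$ these subgroups decrease and have trivial intersection. Given $g\in G_n$ and $m$, take $m'\ge m$ larger than all depths occurring in the finitely many words $w$ with $g_w\notin\Gamma_w(n,m)$. Then $gH_{n,m'}g^{-1}\subset H_{n,m}$. So the subgroups $H_{n,m}$ form a neighborhood base at $e$ for a metrizable group topology on $G_n$.

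The finitely supported elements form a countable dense subgroup. Let $(g^k)$ be a left Cauchy sequence. Each coordinate is eventually constant; let $g$ be the coordinatewise limit. For each $m$ and all large $k$ we have $(g^k)^{-1}g\in\prod_w\Gamma_w(n,m)$. Hence $g\in G_n$ and $g^k\to g$. Thus $G_n$ is Polish.

We have $H_{n+1,m}\cap G_n=H_{n,m}$. Killing the basis elements of height $n+1$ defines a continuous homomorphic retraction $G_{n+1}\to G_n$. So $(G_n)$ is a closed tower.

Put $U_l=H_{l,2l}$ and suppose that $\oprod U_l$ is a neighborhood of $e$ in $\glim G_n$. Take $Q=\IQ$ and apply (2) to the order on $\w$ transported from $\IQ$ by $h$. We obtain $b:\IQ\to\w$ such that
$$H_{h(q_1),b(q_1)}\cdots H_{h(q_r),b(q_r)}\subset\oprod U_l\qquad\mbox{whenever }q_1<\dots<q_r.$$
For such $q_1,\dots,q_r$ put $w=\ell(q_1)\dots\ell(q_r)$. The element $g$ with $g_w=s_1\cdots s_r$ and all other coordinates trivial belongs to the left-hand side. Hence $g=u_1\cdots u_k$ with $u_j\in U_{l_j}$ and $l_1\prec\dots\prec l_k$.

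In the Cayley tree of $\Gamma_w$ give each edge $\{x,xs_j\}$ the height and depth of $s_j$. The vertices $x_j=(u_1\cdots u_j)_w$, $0\le j\le k$, satisfy the hypotheses of Lemma~\ref{trees}. Hence $\prec$ is not scattered. \qed

\section{Comparing direct limits of groups in different categories}\label{compare}

For a tower of SIN-groups, the uniform direct limit of the groups $G_n$ themselves has the topology of $\glim G_n$ \cite[Proposition 5.1]{BR1}. Remark 5.2 of that paper asks whether this persists for other groups. In general it does not, whichever of the four standard uniformities is used.

\begin{proposition}
For the tower constructed in Section~\ref{pgroups}, the group $\glim G_n$ is Hausdorff. If the groups $G_n$ carry their left, right, two-sided or Roelcke uniformities, then the topology of $\ulim G_n$ is strictly stronger than that of $\glim G_n$, and it is not a group topology.
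\end{proposition}

\begin{proof}
The retractions $G_{n+1}\to G_n$ induce continuous homomorphisms $\glim G_k\to G_n$ that separate points. So the limit is Hausdorff. The retractions also show that each of the four uniformities makes $(G_n)$ a tower of uniform spaces.

In all four cases the identity map $\ulim G_n\to\glim G_n$ is continuous. The Roelcke uniformity is the weakest of the four, so it suffices to consider this one. Put $V_n=H_{n,4n+2}$. Apply Lemma~\ref{valley}(b) to the Roelcke entourages $\{(x,y)\in G_n^2:y\in V_nxV_n\}$. It shows that the bamboo-shoot set $V=\bigcup_nV_n\cdots V_0V_0\cdots V_n$ is a neighborhood of $e$ in $\ulim G_n$.

Since $V_n\subset U_{2n}\cap U_{2n+1}$, we have $V\subset\oprod U_l$ for the scattered order $\cdots\prec3\prec1\prec0\prec2\prec4\prec\cdots$. By Theorem~\ref{groups}(3), $V$ is not a neighborhood of $e$ in $\glim G_n$. Finally, no strictly stronger group topology can make all the inclusions continuous.
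\end{proof}

Under the condition (GC), the limit of a closed tower of Hausdorff groups is Hausdorff \cite{Ga}. Without such a condition the limit can collapse completely. The proof uses the classical fact that the elements of the base of an unrestricted wreath product with $\IZ$ are commutators.

\begin{proposition}
Every Hausdorff topological group $K$ is a closed subgroup of the first term of a closed tower $(G_n)$ of Hausdorff groups such that $\glim G_n$ is indiscrete. If $K$ is Polish, all $G_n$ can be taken Polish.
\end{proposition}

\begin{proof}
Put $K_0=K$ and $K_{n+1}=K_n^{\IZ}\rtimes\langle\sigma_n\rangle$. Here $K_n^{\IZ}$ has the product topology, and the discrete infinite cyclic group $\langle\sigma_n\rangle$ acts by $(\sigma_nf\sigma_n^{-1})(k)=f(k-1)$. Identify $K_n$ with the constant functions. Then $K_n\times\langle\sigma_n\rangle$ is a closed subgroup of $K_{n+1}$. Hence the groups
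$$G_n=K_n\times\prod_{m\ge n}\langle\sigma_m\rangle$$
form a closed tower. They are Polish if $K$ is.

Let $g\in K_m$, and let $V$ be a symmetric neighborhood of $e$ in $\glim G_n$. Since $V\cap G_0$ is a neighborhood of $e$ in $G_0$, there is $n\ge m$ with $\langle\sigma_n\rangle\subset V$. For $N\ge1$ define $f_N\in K_n^{\IZ}$ by
$$f_N(k)=g^{\lfloor(k+N)/(2N)\rfloor}.$$
Then $f_N(k)=e$ for $|k|<N$, so $f_N\in V$ for large $N$. Also $f_N(k)f_N(k-2N)^{-1}=g$ for all $k$. Therefore
$$g=f_N\,\sigma_n^{2N}f_N^{-1}\sigma_n^{-2N}\in V^4.$$
So the closure of $\{e\}$ contains $\bigcup_mK_m$. This union meets every $G_n$ in a dense subset, and hence the closure of $\{e\}$ is the whole group.
\end{proof}

\begin{remark}
The Hausdorff property fails already for nilpotent groups of class two. Let $G_n=\IR^\w\times\IR^n\times\IR$ with the product
$$\textstyle(x,y,t)(x',y',t')=\big(x+x',\ y+y',\ t+t'+\sum_{k<n}x_ky'_k\big).$$
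Let $e_k$ be the $k$-th unit vector. Every neighborhood of the identity in $\glim G_n$ contains a whole line $\{(\lambda e_k,0,0):\lambda\in\IR\}$, and also $(0,\delta e_k,0)$ for the same $k$ and some $\delta>0$. The commutator of these elements is $(0,0,\lambda\delta)$. So the center $\{0\}\times\{0\}\times\IR$ lies in the closure of the identity.
\end{remark}

The condition (GC) requires in particular that every set $\bigcup_nU_0U_1\cdots U_n$, with $U_n$ a neighborhood of $e$ in $G_n$, contain a bamboo-shoot set. In \cite[Section 2]{Ga} it is left open whether (GC) is necessary for the bamboo-shoot sets to define a group topology. It is not.

\begin{proposition}
Let $\Omega_0\subset\Omega_1\subset\cdots$ be countably infinite sets with infinite differences. Let $G_n$ be the group of all permutations of $\Omega_n$, with the topology of pointwise convergence. Then the bamboo-shoot sets form a neighborhood base at $e$ in $\glim G_n$, but \textup{(GC)} fails.
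\end{proposition}

\begin{proof}
Permutations are extended by the identity to $\Omega=\bigcup_n\Omega_n$. Write $G(D)$ and $G_n(D)$ for the pointwise stabilizers of $D\subset\Omega$ in $G$ and $G_n$. The subgroups $G(D)$, where all the sets $D\cap\Omega_n$ are finite, define a group topology on $G$ for which the inclusions are continuous. So they are neighborhoods of $e$ in $\glim G_n$.

Every neighborhood of $e$ in $\glim G_n$ contains a bamboo-shoot set. Conversely, every bamboo-shoot set contains one built from subgroups $U_n=G_n(F_n)$, where the sets $F_n\subset\Omega_n$ are finite and increasing. Put $D=F_0\cup\bigcup_{n\ge1}(F_n\setminus\Omega_{n-1})$, so that $D\cap\Omega_n\subset F_n$. We show by induction that $G_n(D)\subset U_n\cdots U_0U_0\cdots U_n$. For $n=0$ this is clear.

Let $g\in G_n(D)$ with $n\ge1$. The graph of $g$ meets $F_n\times F_n$ in a partial bijection that is the identity on $F_n\setminus\Omega_{n-1}$. Since $\Omega_{n-1}$ is infinite, some $g'\in G_{n-1}$ induces the same partial bijection, and then $g'\in G_{n-1}(D)$. There is $u\in U_n$ such that $ug'$ agrees with $g$ on $F_n$, so $g\in U_ng'U_n$. This completes the induction and proves the first assertion.

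Now choose the sets $F_n$ so that they cover $\Omega_0$. If $a\in\Omega_0\cap F_{n+1}$, then every element of $\bigcup_kU_0\cdots U_k$ maps $a$ into $\Omega_n$. Let $V_k\supset G_k(F'_k)$ be arbitrary neighborhoods of $e$, with $F'_k$ finite. Take $a\in\Omega_0\setminus F'_0$ and $n$ with $a\in F_{n+1}$. Some $u\in V_0$ moves $a$ outside $F'_{n+1}$, and some $v\in V_{n+1}$ moves $u(a)$ outside $\Omega_n$. Then $vu$ belongs to the bamboo-shoot set of $(V_k)$ but not to $\bigcup_kU_0\cdots U_k$.
\end{proof}

\end{document}
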